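\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dom}{\Rightarrow}

\title{Sharp Bounds for Pancyclic Arcs in $k$-Strong Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(T)$ be the number of pancyclic arcs of a strong tournament $T$ on $n$ vertices, and let $h(T)$ be the largest number of them on one Hamilton cycle. In 2004, Havet conjectured that $h(T)\ge2k+1$ whenever $T$ is $k$-strong. The best general bounds have been Yeo's $h(T)\ge(k+5)/2$ and $p(T)\ge kn/2$ for $k\ge2$. We prove Havet's conjecture for every $k$. We also show that $h(T)\ge3k$ when $n$ is large in terms of $k$; both bounds on $h(T)$ are attained. Finally, we prove $p(T)\ge(k-1)n$ for $k\ge3$, and give $k$-strong tournaments with $p(T)\le(k+1)n+O(k^2)$.
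\end{abstract}

\section{Introduction}\label{sec:intro}

An arc of a tournament on $n$ vertices is \emph{pancyclic} if it lies on a directed cycle of every length from $3$ to $n$. A digraph is \emph{$k$-strong} if it has more than $k$ vertices and remains strongly connected after the deletion of any set of fewer than $k$ vertices. Camion proved that every strong tournament has a Hamilton cycle \cite{Camion}, and Alspach proved that all arcs of a regular tournament are pancyclic \cite{Alspach}.

For a strong tournament $T$ on at least three vertices, let $p(T)$ be the number of pancyclic arcs, and let $h(T)$ be the maximum number of pancyclic arcs on a Hamilton cycle. Moon showed that $h(T)\ge3$ \cite{Moon}. Havet showed that $h(T)\ge5$ if $T$ is $2$-strong, and conjectured that $h(T)\ge2k+1$ if $T$ is $k$-strong \cite{Havet}. He also conjectured that $p(T)$ is at least linear in $n$ when $k\ge2$. Yeo confirmed the second conjecture by proving $p(T)\ge kn/2$, and obtained $h(T)\ge(k+5)/2$ towards the first \cite{Yeo}. We know of no later improvement of either bound. Our main result settles the first conjecture.

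\begin{theorem}\label{thm:main}
Every $k$-strong tournament $T$ satisfies $h(T)\ge2k+1$.
\end{theorem}

There are $k$-strong tournaments on $2k+1$ vertices, so this is best possible. For large tournaments more is true.

\begin{theorem}\label{thm:large}
For every $k\ge1$ there is an integer $n_0(k)$ such that every $k$-strong tournament $T$ on at least $n_0(k)$ vertices satisfies $h(T)\ge3k$.
\end{theorem}

\begin{theorem}\label{thm:count}
Let $T$ be a $k$-strong tournament on $n$ vertices, where $k\ge3$. Then at least $k-1$ pancyclic arcs enter each vertex, and consequently $p(T)\ge(k-1)n$.
\end{theorem}

Let $h_k(n)$ and $p_k(n)$ be the minima of $h(T)$ and $p(T)$ over all $k$-strong tournaments on $n$ vertices. Together with two examples in Section~\ref{sec:functions}, the last two theorems determine $h_k(n)$ for large $n$ and nearly determine $p_k(n)$.

\begin{corollary}\label{cor:functions}
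If $k\ge3$ and $n$ is sufficiently large in terms of $k$, then $h_k(n)=3k$ and $(k-1)n\le p_k(n)\le(k+1)n+O(k^2)$.
\end{corollary}

Call an arc \emph{triangular} if it lies on a directed triangle, and \emph{exceptional} if it is triangular but not pancyclic. The proof of Theorem~\ref{thm:main} starts from the following statement, in which only the shortest cycle length is required.

\begin{theorem}\label{thm:triangular}
Every $k$-strong tournament has a Hamilton cycle with at least $2k+1$ triangular arcs.
\end{theorem}

The triangular arcs form a $k$-strong spanning digraph. A longest cycle of this digraph has length at least $2k$, and in the case of equality we gain a further triangular arc by also using one arc that is not triangular. This proves Theorem~\ref{thm:main} when there is no exceptional arc. If $uv$ is exceptional, we take a path from $v$ to $u$ whose length is one less than the first missing length. The other vertices then fall into levels along this path, and no arc climbs more than two levels. Menger's theorem supplies disjoint paths through the levels, and from these we assemble a subtournament $T'$ with $h(T')\ge2k+1$. This suffices, because $h$ does not decrease when we pass to a larger strong tournament.

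For Theorem~\ref{thm:upper} we distinguish two cases. Many disjoint triangles give many pancyclic arcs on a common cycle. If there are few disjoint triangles, then $T$ is transitive apart from a bounded set. At every vertex $x$ there is a matching of $k$ arcs from $N^+(x)$ to $N^-(x)$, and we find one such matching that serves $k+2$ vertices at once. Each of its arcs then accounts for three pancyclic arcs.

\section{Preliminaries}\label{sec:prelim}

Paths, cycles and triangles are directed, and the length of a path is its number of arcs. We write $x\to y$, and say that $x$ \emph{dominates} $y$, if $xy$ is an arc. We write $X\dom Y$ if every vertex of $X$ dominates every vertex of $Y$. The \emph{converse} of a tournament is obtained by reversing all arcs. In a $k$-strong tournament all in- and outdegrees are at least $k$, so there are at least $2k+1$ vertices. For other terminology, and for the theorems of Menger and K\"onig, see \cite{BJG}.

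A vertex $z$ outside a path or cycle can be \emph{inserted} into it if $x\to z\to y$ for one of its arcs $xy$. In a tournament, $z$ can be inserted into a cycle if it has both an inneighbour and an outneighbour on it. It can be inserted into a path if one of its inneighbours precedes one of its outneighbours on the path.

A path $p_0\cdots p_r$ in a tournament is \emph{reduced} if $p_j\to p_i$ whenever $j\ge i+2$. Every path can be shortened to a reduced path with the same ends on a subset of its vertices. Any three or more consecutive vertices of a reduced path span a cycle. Hence each arc of a reduced path of length $r\ge2$ lies on cycles of all lengths $3,\ldots,r+1$ within its vertex set.

An arc $xy$ of $T$ is an \emph{ascent} if $d_T^+(x)\le d_T^+(y)$. A digraph is \emph{semicomplete} if every two vertices are joined by at least one arc. We need the following results of Yeo \cite{Yeo} and Thomassen \cite[Theorem 5.4]{Thomassen}, respectively. The first is used only for Theorem~\ref{thm:large}.

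\begin{lemma}\label{lem:yeo}
In a $2$-strong tournament every ascent is pancyclic.
\end{lemma}

\begin{lemma}\label{lem:thomassen}
If a $2$-strong semicomplete digraph has three internally disjoint $(x,y)$-paths, each of length at least $2$, then it has a Hamilton $(x,y)$-path.
\end{lemma}

The next two lemmas record what is preserved by the classical cycle-extension argument; compare \cite{Camion,Moon,Havet}.

\begin{lemma}\label{lem:subdivide}
If $xy$ is a triangular arc of a tournament and $x\to z\to y$, then $xz$ or $zy$ is triangular.
\end{lemma}

\begin{proof}
Let $y\to w\to x$. If $z\to w$, then $xzw$ is a triangle. Otherwise $zyw$ is a triangle.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $Z$ be a cycle in a strong tournament $T$. Then
\begin{enumerate}
\item[(i)] some Hamilton cycle of $T$ has at least as many triangular arcs of $T$ as $Z$;
\item[(ii)] some Hamilton cycle of $T$ has at least as many ascents of $T$ as $Z$;
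\item[(iii)] $h(T)\ge h(T[V(Z)])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'=T[V(Z)]$ have $N<|V(T)|$ vertices. For (iii), we may assume that $Z$ contains $h(T')$ pancyclic arcs of $T'$. It is enough to lengthen $Z$ without decreasing the relevant count.

Suppose that some vertex $z$ can be inserted into an arc $xy$ of $Z$, and insert it. If $xy$ is triangular, or an ascent, then so is one of $xz$ and $zy$. The other arcs of $Z$ that are pancyclic in $T'$ are pancyclic in $T'+z$. If $xy$ is pancyclic in $T'$, then both $xz$ and $zy$ lie on cycles of all lengths $4,\ldots,N+1$ in $T'+z$. By Lemma~\ref{lem:subdivide}, one of them is pancyclic in $T'+z$.

Otherwise the vertices outside $Z$ split into sets $A,B$ with $B\dom V(Z)\dom A$. As $T$ is strong, there is an arc $ab$ from $A$ to $B$. Replace any arc $xy$ of $Z$ by the path $xaby$. If $xy$ is an ascent, then this path contains an ascent. The arc $ab$ forms a cycle with every subpath of $Z$, so it is pancyclic in $T'+a+b$ and in particular triangular. Every arc $e\ne xy$ of $Z$ lies on the new cycle of length $N+2$. It also lies on a cycle of length $N+1$, obtained from $Z$ by replacing a vertex not on $e$ with $ab$. So if $e$ is pancyclic in $T'$, it is pancyclic in $T'+a+b$.
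\end{proof}

\begin{lemma}\label{lem:threepaths}
Let $uv$ be an arc of a $2$-strong tournament $T$ on $n$ vertices. Suppose that $T[W]$ has a Hamilton $(v,u)$-path and three internally disjoint $(v,u)$-paths. Then $T$ has $(v,u)$-paths of all lengths from $|W|-1$ to $n-1$.
\end{lemma}

\begin{proof}
We use induction on $n-|W|$, and may assume that $W\ne V(T)$. Suppose first that some $z\notin W$ has an inneighbour in $W\setminus\{u\}$ and an outneighbour in $W\setminus\{v\}$. Add to $T[W\cup\{z\}]$ all missing arcs entering $v$ or leaving $u$. The resulting semicomplete digraph is $2$-strong. Indeed, after deleting $v$ every vertex reaches $u$, after deleting $u$ every vertex is reached from $v$, and after deleting any other vertex a $(v,u)$-path remains. Lemma~\ref{lem:thomassen} gives a Hamilton $(v,u)$-path, which cannot use an added arc. So induction applies to $W\cup\{z\}$.

Otherwise the vertices outside $W$ split into sets $A,B$ with $W\setminus\{v\}\dom A$ and $B\dom W\setminus\{u\}$. There is an arc $ab$ from $A$ to $B$: use that $T-v$ is strong if $A\ne\varnothing$, and that $T-u$ is strong if $B\ne\varnothing$. Let $vx_1x_2x_3\cdots u$ be a Hamilton path of $T[W]$; it has at least three interior vertices. Replacing $x_2$ by $ab$ gives a path of length $|W|$. Placing $ab$ between $x_1$ and $x_2$ shows that induction applies to $W\cup\{a,b\}$.
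\end{proof}

\section{A cycle with many triangular arcs}\label{sec:triangular}

\begin{lemma}\label{lem:trianglestrong}
The triangular arcs of a $k$-strong tournament $T$ form a $k$-strong spanning subdigraph.
\end{lemma}

\begin{proof}
Let $S,X,Y$ partition $V(T)$, with $|S|<k$ and $X,Y$ nonempty. Since $T-S$ is strong, it has a cycle meeting both $X$ and $Y$. It suffices to show that a shortest such cycle $Z$ is a triangle, as it contains an arc from $X$ to $Y$. If not, let $x^-,x,y,y^+$ be consecutive on $Z$ with $x\in X$ and $y\in Y$. By minimality neither $x^-xy$ nor $xyy^+$ is a triangle, so $x^-\to y$ and $x\to y^+$. Thus either of $x,y$ can be omitted from $Z$. By minimality again, $Z$ has only one vertex in $X$ and only one in $Y$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangular}]
By Lemma~\ref{lem:extend}(i), it is enough to find any cycle with at least $2k+1$ triangular arcs. Let $D$ be the digraph of triangular arcs and let $Z$ be a longest cycle of $D$. We may assume that $|V(Z)|\le2k$, so that $O=V(T)\setminus V(Z)$ is nonempty. Write $x^-$ and $x^+$ for the predecessor and successor of $x$ on $Z$.

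For $z\in O$, let $I(z)$ be the set of $x\in V(Z)$ for which $D[O\cup\{x\}]$ has an $(x,z)$-path, and let $J(z)$ be the set of $x\in V(Z)$ for which it has a $(z,x)$-path. Both sets are nonempty. If $x\in I(z)$, then $x^+\notin J(z)$, for otherwise $xx^+$ could be replaced by a longer path through $O$. Hence neither set is all of $V(Z)$, and Lemma~\ref{lem:trianglestrong} shows that both have at least $k$ elements. It follows that
\begin{equation}\label{eq:tie}
|V(Z)|=2k,\qquad |I(z)|=|J(z)|=k,\qquad x\in I(z)\iff x^+\notin J(z).
\end{equation}
If $zz'$ is an arc of $D[O]$, then $I(z)\subseteq I(z')$ and $J(z')\subseteq J(z)$, and (\ref{eq:tie}) forces equality. Fix a component $K$ of the underlying graph of $D[O]$, and let $I,J$ be the common values of $I(z),J(z)$ on $K$.

Choose $w\in V(Z)\setminus I$ with $w^-\in I$. By (\ref{eq:tie}), $w\notin J$ and $w^+\in J$. In particular $I\cup J\ne V(Z)$, so $I\cap J\ne\varnothing$. As $D$ has no $2$-cycle, $K$ is not a single vertex.

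No arc of $D$ joins $w$ to $K$, because $w\notin I\cup J$. Let $zz'$ be any arc of $D[K]$. We cannot have $z\to w\to z'$, by Lemma~\ref{lem:subdivide}, and we cannot have $z'\to w\to z$, which would create a triangle. So $w\dom\{z,z'\}$ or $\{z,z'\}\dom w$.

In the first case, take a $(z',w^+)$-path in $D[K\cup\{w^+\}]$, and prepend $z$ if this path is a single arc. We obtain a path $R$ of at least two triangular arcs which starts at $z$ or $z'$. Replacing $ww^+$ by $wR$ gives a cycle of $T$ with at least $2k+1$ triangular arcs. In the second case, take a $(w^-,z)$-path in $D[K\cup\{w^-\}]$, append $z'$ if it is a single arc, and call the result $R$. Replacing $w^-w$ by $Rw$ again gives the required cycle.
\end{proof}

\section{Exceptional arcs}\label{sec:exceptional}

Let $t\ge1$. A \emph{$t$-bypass} in a tournament consists of a triangle $v\to c\to u\to v$ and reduced paths $L_1,\ldots,L_t$ of length at least $2$, called \emph{lanes}, subject to the following conditions. The triangle and the lanes are pairwise disjoint. If $L_i$ runs from $a_i$ to $b_i$, and $A=\{a_1,\ldots,a_t\}$ and $B=\{b_1,\ldots,b_t\}$, then
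\[
B\dom\{v,c,u\}\dom A,\qquad B\dom A,\qquad u\to d\to v\ \text{ for every interior vertex $d$ of a lane}.
\]
The converse of a $t$-bypass is a $t$-bypass, with $u,v$ exchanged and $A,B$ exchanged.

The lanes concatenate, in any order, to a path $L=L_1\cdots L_t$. Let $N$ be its number of vertices and, for $0\le\sigma\le N$, let $S_\sigma$ be the subpath formed by its last $\sigma$ vertices. Call $\sigma$ \emph{admissible} unless $S_\sigma$ begins with a vertex of $B$. If $\sigma>0$ is admissible, then $u$ dominates the first vertex of $S_\sigma$. We will use that
\begin{equation}\label{eq:admissible}
0,\ 2,\ |V(L_t)|,\ N\text{ are admissible, and no two consecutive values are both inadmissible.}
\end{equation}

\begin{lemma}\label{lem:bypass}
Let $T'$ be the tournament induced by the vertices of a $t$-bypass. Then $vc$, $cu$ and all arcs of the lanes are pancyclic in $T'$, and $h(T')\ge2t+3$.
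\end{lemma}

\begin{proof}
The tournament $T'$ has $N+3$ vertices and the Hamilton cycle $vcuL$. For admissible $\sigma>0$, it has the cycles $uS_\sigma$, $cuS_\sigma$ and $vcuS_\sigma$, of lengths $\sigma+1$, $\sigma+2$ and $\sigma+3$. By (\ref{eq:admissible}), the last two families put $cu$ on cycles of all lengths $4,\ldots,N+3$. So $cu$ is pancyclic, and so is $vc$ by taking the converse. The cycles with $\sigma\ge|V(L_t)|$ contain $L_t$ and have all lengths from $|V(L_t)|+1$ to $N+3$. The shorter lengths occur within the reduced path $L_t$. Hence the arcs of $L_t$ are pancyclic, and any lane can be placed last.

If some lane has length at least $3$, then $vcuL$ has at least $2t+3$ pancyclic arcs. Assume therefore that $L_i=a_id_ib_i$ for every $i$. Passing to the converse if necessary, we may assume that $d_1\to c$. The Hamilton cycle $uvcL$ contains $vc$ and the $2t$ arcs of the lanes. We claim that its arcs $ca_1$ and $b_tu$ are also pancyclic. They lie on the triangles $ca_1d_1$ and $ud_tb_t$. For $1\le i\le t$, the path $L_1\cdots L_i$ forms a cycle through $ca_1$ with each of $c$, $vc$ and $uvc$. Similarly, $L_{t-i+1}\cdots L_t$ forms a cycle through $b_tu$ with each of $u$, $uv$ and $uvc$. In both cases the lengths are $3i+1$, $3i+2$ and $3i+3$, which proves the claim.
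\end{proof}

Let $uv$ be an arc of a tournament $G$. A $(v,u)$-path $P=x_0\cdots x_m$ is \emph{rigid} if $G$ has no path of the form $x_izx_{i+1}$ or $x_izz'x_{i+2}$ with $z,z'\notin V(P)$. This holds in particular if $G$ has no $(v,u)$-path of length $m+1$. The first condition says that every $z\notin V(P)$ has a \emph{level} $\lambda(z)\in\{0,\ldots,m+1\}$ such that
\[
z\to x_i\iff i<\lambda(z).
\]
The second then says that $\lambda(z')\le\lambda(z)+2$ for every arc $zz'$ outside $P$. If, in addition, $G$ has no $(v,u)$-path of length $m+2$, then there is no path $x_izz'x_{i+1}$, and so $\lambda(z')\le\lambda(z)+1$.

\begin{lemma}\label{lem:lanes}
Let $G$ be $\kappa$-strong with $\kappa\ge2$, and let $P=x_0\cdots x_m$ be a rigid $(v,u)$-path. Suppose that an interior vertex $x_j$ meets every $(v,u)$-path of $G[V(P)]$. Then $G$ has a $(\kappa-1)$-bypass with triangle $x_{j-1}x_jx_{j+1}$ whose lanes avoid $P$. Each lane starts at level at most $j-1$, ends at level at least $j+2$, and has its interior vertices at levels $j$ and $j+1$.
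\end{lemma}

\begin{proof}
There is no arc $x_ix_{i'}$ with $i<j<i'$. In particular, $x_{j-1}x_jx_{j+1}$ is a triangle. Let $A^*$ and $B^*$ be the sets of vertices of level at most $j-1$ and at least $j+2$, respectively. Put $X=A^*\cup\{x_0,\ldots,x_{j-1}\}$ and $Y=B^*\cup\{x_{j+1},\ldots,x_m\}$. Then $Y\dom X$.

By Menger's theorem, $G-x_j$ has $\kappa-1$ internally disjoint $(v,u)$-paths. Each contains a subpath from $X$ to $Y$ whose interior avoids $X\cup Y$. This interior is nonempty and lies in levels $j$ and $j+1$. Vertices of these levels dominate $x_0,\ldots,x_{j-1}$ and are dominated by $x_{j+1},\ldots,x_m$. Hence the subpaths start in $A^*$, end in $B^*$, and are pairwise disjoint. Shorten them to reduced paths. Since $B^*\dom\{x_{j-1},x_j,x_{j+1}\}\dom A^*$ and $B^*\dom A^*$, they are the lanes of a bypass.
\end{proof}

We now show that, apart from one explicit configuration, the third vertex of a triangle through an exceptional arc can play the role of $x_j$.

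\begin{lemma}\label{lem:structure}
Let $uv$ be an exceptional arc of a $k$-strong tournament $T$, where $k\ge3$, and let $v\to c\to u$. Let $m\ge2$ be such that $T$ has $(v,u)$-paths of all lengths $2,\ldots,m$ but none of length $m+1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Every $(v,u)$-path of length at most $m$ contains $c$.
\item[(b)] We have $m=3$, there is a vertex $c'\ne c$ with $v\to c'\to u$, and $V(T)\setminus\{v,c,c',u\}$ has a partition $O_0,O_1,O_2,O_3$ with the following properties.
\begin{itemize}
\item The outneighbourhood in $\{v,c,c',u\}$ of a vertex of $O_0$, $O_1$, $O_2$ or $O_3$ is $\varnothing$, $\{v\}$, $\{v,c,c'\}$ or $\{v,c,c',u\}$, respectively.
\item $O_j\dom O_i$ whenever $j\ge i+2$.
\item There are $k-2$ disjoint reduced paths from $O_0$ to $O_3$ with interiors in $O_1\cup O_2$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
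As $uv$ is exceptional, $m+1\le|V(T)|-1$. The vertex $c$ can be inserted into every $(v,u)$-path that avoids it, so $T-c$ has no $(v,u)$-path of length $m$ or $m+1$. Suppose that (a) fails, and let $Q=y_0\cdots y_\ell$ be longest among the $(v,u)$-paths of $T-c$ of length at most $m$. Then $s=m-\ell\ge1$, and
\begin{equation}\label{eq:gap}
\text{every $(v,u)$-path of $T-c$ that is longer than $Q$ has length at least $m+2$.}
\end{equation}
So $Q$ is rigid in $T-c$, and levels increase by at most $1$ along arcs. All levels in this proof refer to $Q$.

Suppose that $T[V(Q)]$ has two internally disjoint $(v,u)$-paths. Then Lemma~\ref{lem:threepaths} applies to $V(Q)\cup\{c\}$ and gives a $(v,u)$-path of length $m+1$, a contradiction. So, by Menger's theorem, some interior vertex $y_j$ meets every $(v,u)$-path of $T[V(Q)]$. Lemma~\ref{lem:lanes}, applied to $T-c$, gives $k-2\ge1$ lanes. Let $p_0\cdots p_r$ be one of them. The levels of $p_0,p_1,p_{r-1},p_r$ must be $j-1,j,j+1,j+2$, so $r\ge3$. Replacing $y_j$ by this lane turns $Q$ into a path of length $\ell+r$. Hence (\ref{eq:gap}) gives $s\le r-2$.

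A \emph{link} is a path $R$ on $s$ vertices outside $V(Q)\cup\{c\}$ which runs from $N^+(c)$ to $N^-(y_1)$, or from $N^+(y_{\ell-1})$ to $N^-(c)$. There is no link, since $vcRy_1\cdots y_\ell$ or $y_0\cdots y_{\ell-1}Rcu$ would be a $(v,u)$-path of length $\ell+s+1=m+1$.

We first show that $\ell=2$. Suppose that $j\ge2$. Then all vertices of the cycle $p_1\cdots p_r$ dominate $y_1$. If $c$ dominates one of them, the segment of $s$ vertices of this cycle starting there is a link. Otherwise they all dominate $c$, and $p_1\cdots p_s$ is a link because $\lambda(p_1)=j\le\ell-1$. Hence $j=1$. The same argument in the converse tournament gives $j=\ell-1$. Thus $Q=vc'u$ for some vertex $c'$. The outneighbours of $c'$ outside $V(Q)\cup\{c\}$ are exactly the vertices of levels $0$ and $1$.

Next we show that $s=1$. Suppose that $s\ge2$, and let $p_q$ be the first vertex of level $2$ on the lane. The path $vp_0\cdots p_qc'u$ has length $q+3$, so (\ref{eq:gap}) gives $s\le q-1$. In particular $q\ge3$, and $p_0\cdots p_{q-1}$ spans a cycle in $N^+(c')$. If a vertex of this cycle dominates $c$, the segment of $s$ vertices ending there is a link. Otherwise $c$ dominates the whole cycle, and $p_{q-s+1}\cdots p_q$ is a link. Hence $s=1$ and $m=3$.

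Since no single vertex is a link, $c$ and $c'$ have the same outneighbours outside $\{v,c,c',u\}$. So (b) holds, where $O_i$ is the set of vertices of level $i$ and the paths are the $k-2$ lanes.
\end{proof}

\section{The bound $2k+1$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $k=1$ and $k=2$ are the theorems of Moon \cite{Moon} and Havet \cite{Havet}, so let $k\ge3$. If $T$ has no exceptional arc, the result follows from Theorem~\ref{thm:triangular}. Otherwise apply Lemma~\ref{lem:structure} to an exceptional arc $uv$.

In case (a), let $P$ be a $(v,u)$-path of length $m$. It is rigid, and $c$ meets every $(v,u)$-path of $T[V(P)]$. Lemma~\ref{lem:lanes} gives a $(k-1)$-bypass, and Lemmas~\ref{lem:bypass} and \ref{lem:extend}(iii) give $h(T)\ge2(k-1)+3=2k+1$.

In case (b), the description is symmetric in $c$ and $c'$, so we may assume that $c\to c'$. Let $t=k-2$. The $t$ paths in (b) form a $t$-bypass with each of the triangles $vcu$ and $vc'u$; we use the notation $L$, $N$ and $S_\sigma$ for these lanes. The set $O_0$ is nonempty and all arcs leaving it end in $O_1$, so $|O_1|\ge k$. Similarly $|O_2|\ge k$. Choose $d\in O_1\setminus V(L)$ and $d'\in O_2\setminus V(L)$, omitting either vertex if the corresponding set is empty. Then
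\[
H=d\,v\,c\,c'\,u\,d'\,L
\]
is a cycle. It remains a cycle after the omission of $d$, of $d'$, of at most one of $c,c'$, or of any combination of these. Let $T'=T[V(H)]$.

By Lemma~\ref{lem:bypass}, the arcs $vc$ and $c'u$ and the arcs of the lanes lie on cycles of all lengths $3,\ldots,N+3$ in $T'$. The remaining lengths are supplied by $H$ and the omissions just described, so these arcs are pancyclic in $T'$. If $d$ is present, then $dv$ lies on the triangle $dvc$ and, for every admissible $\sigma$, on the cycles $dvcuS_\sigma$ and $dvcc'uS_\sigma$. By (\ref{eq:admissible}), this gives all lengths $3,\ldots,N+5$, and $H$ gives the length $N+6$ if $d'$ is also present. So $dv$ is pancyclic in $T'$. By taking the converse, $ud'$ is pancyclic in $T'$ if $d'$ is present.

The lanes have $t+|V(L)\cap O_1|+|V(L)\cap O_2|$ arcs. Therefore
\[
h(T')\ge t+2+|V(H)\cap O_1|+|V(H)\cap O_2|.
\]
Every lane meets $O_1$, and $H$ contains either $d$ or all of $O_1$. Hence $|V(H)\cap O_1|\ge t+1$, and likewise $|V(H)\cap O_2|\ge t+1$. By Lemma~\ref{lem:extend}(iii),
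\[
h(T)\ge h(T')\ge3t+4=3k-2\ge2k+1.\qedhere
\]
\end{proof}

\section{The bound $3k$}\label{sec:large}

\begin{lemma}\label{lem:manytriangles}
For every $k$ there is an integer $f(k)$ such that every $2$-strong tournament $T$ with $f(k)$ disjoint triangles satisfies $h(T)\ge3k$.
\end{lemma}

\begin{proof}
Every triangle contains an ascent, so we can write the triangles as $\Delta_i=p_iq_ir_i$ with $q_ir_i$ an ascent. By Ramsey's theorem, if $f(k)$ is large enough, we may keep $t=15k$ of them so that the orientation of the nine arcs between $\Delta_i$ and $\Delta_j$ is the same for all $i<j$. By Lemmas~\ref{lem:yeo} and \ref{lem:extend}(ii), a cycle through $3k$ of the arcs $q_ir_i$ is enough.

Suppose first that every two of the triangles induce a strong tournament. Arrange the indices $6k+1,\ldots,9k$ cyclically, and call the first $6k$ and the last $6k$ indices \emph{spare}. For each consecutive pair $i,j$ in the cyclic order, choose distinct, previously unused spare indices $s,s'$ with $r_i\to r_s$ and $q_{s'}\to q_j$. This is possible because each condition holds for at least $6k$ spare indices, and only $6k$ are chosen in total. Join $r_s$ to $q_{s'}$ by a path inside $\Delta_s\cup\Delta_{s'}$. These paths connect the $3k$ arcs $q_ir_i$ with $6k<i\le9k$ into a cycle.

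Otherwise, after reversing the order of the indices if necessary, $\Delta_i\dom\Delta_j$ for all $i<j$. Let $R$ be a shortest $(q_t,q_1)$-path in $T$. It is reduced, so if its length is at least $3k$, then $h(T)\ge h(T[V(R)])\ge3k$ by Lemma~\ref{lem:extend}(iii). If its length is less than $3k$, then $R$ avoids at least $12k$ of the triangles. Their arcs $q_ir_i$, taken in increasing order of $i$, form a cycle with $R$.
\end{proof}

\begin{lemma}\label{lem:commonmatching}
Let $k\ge2$. Suppose that a strong tournament $T$ has a transitive subtournament $M$ on $k+2$ vertices and $k$ disjoint arcs $c_iu_i$ outside $M$ such that $u_i\dom M\dom c_i$ for every $i$. Then $h(T)\ge3k$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_{k+2}$ be the vertices of $M$, with $x_a\to x_b$ for $a<b$. Let $T'$ be induced by $M$ and the $k$ arcs. We obtain a cycle by arranging any $j\ge1$ of the arcs $c_iu_i$ cyclically and filling the $j$ gaps with disjoint nonempty subsets of $M$, each traversed in increasing order. Let $H$ be the Hamilton cycle of $T'$ obtained with the sets
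\[
\{x_1,x_{k+1}\},\quad\{x_2,x_{k+2}\},\quad\{x_3\},\ \ldots,\ \{x_k\}.
\]
Consider an arc $u_ix_a$ of $H$. Since $a\le k$, at least two vertices of $M$ follow $x_a$. For $1\le j\le k$ and $0\le e\le2$, use $j$ of the arcs, including $c_iu_i$. Fill the gap after $u_i$ with $x_a$ and $e$ later vertices, and fill the other gaps with single vertices. The resulting cycle has length $3j+e$ and contains $c_iu_i$ and $u_ix_a$. So both arcs are pancyclic in $T'$. Each arc $x_bc_i$ of $H$ has $b\ge3$, and is pancyclic by the symmetric argument. Thus $h(T')\ge3k$, and Lemma~\ref{lem:extend}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Theorem~\ref{thm:main}, we may assume that $k\ge2$. Let $F$ be the vertex set of a maximal family of disjoint triangles. Then $T-F$ is transitive, and by Lemma~\ref{lem:manytriangles} we may assume that $|F|<3f(k)$.

For each vertex $x$ there is a matching $E_x$ of $k$ arcs from $N^+(x)$ to $N^-(x)$. Otherwise, by K\"onig's theorem, a set $S\subseteq V(T)\setminus\{x\}$ of fewer than $k$ vertices meets all such arcs. Then $N^+(x)\setminus S$ is nonempty and cannot reach $x$ in $T-S$, a contradiction.

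Let $x\notin F$. Each arc of $E_x$ forms a triangle with $x$, so it has an end in $F$. Define the \emph{type} of $x$ to consist of three sets: the arcs of $E_x$ inside $F$, the tails in $F$ of its other arcs, and the heads in $F$ of its other arcs. The number of types is bounded in terms of $k$. If $T$ is large enough, there are thus vertices $x_0,\ldots,x_{k+3}\notin F$ of the same type, with $x_a\to x_b$ for $a<b$.

Take the arcs of $E_{x_0}$ whose tail is in $F$, together with the arcs of $E_{x_{k+3}}$ whose tail is not in $F$. Since the types agree, these are $k$ arcs and their ends in $F$ are distinct. For the same reason, every $x_a$ dominates their tails in $F$ and is dominated by their heads in $F$. Their heads outside $F$ precede $x_0$ in the transitive order of $T-F$, and their tails outside $F$ follow $x_{k+3}$. Hence the $k$ arcs are disjoint and satisfy the hypothesis of Lemma~\ref{lem:commonmatching} with $M=T[\{x_1,\ldots,x_{k+2}\}]$.
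\end{proof}

\section{Two extremal functions}\label{sec:functions}

The levels of a rigid path also give pancyclic arcs entering a prescribed vertex.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix a vertex $v$. By Lemma~\ref{lem:trianglestrong}, at least $k$ triangular arcs enter $v$, so we may assume that one of them is exceptional. Choose an exceptional arc $uv$ and a set $W$ of at least three vertices such that $uv$ is pancyclic in $T[W]$, with $|W|$ as large as possible over all choices of $u$ and $W$. Let $P=x_0\cdots x_\ell$ be a Hamilton $(v,u)$-path of $T[W]$. By maximality, no vertex can be inserted into $P$. If $x_izz'x_{i+2}$ were a path with $z,z'\notin W$, then also $z'\to x_{i+1}$, and $uv$ would be pancyclic in $T[W\cup\{z,z'\}]$. So $P$ is rigid.

We claim that if $1\le\lambda(z)\le\ell$ and $zv$ is triangular, then $zv$ is pancyclic. Since $u\to z\to v$, the arc $zv$ lies on cycles of all lengths $4,\ldots,|W|+1$ in $T[W\cup\{z\}]$. Let $v\to w\to z$. If $w\in W$, then $zv$ is pancyclic in $T[W\cup\{z\}]$. Otherwise $\lambda(w)=0$, and the cycle $Pwz$ shows that $zv$ is pancyclic in $T[W\cup\{w,z\}]$. By the maximality of $|W|$, the arc $zv$ is not exceptional, which proves the claim.

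It remains to find $k-1$ such vertices $z$. Suppose that level $0$ is nonempty. Since it sends no arc to $P$, it has at least $k$ outneighbours outside itself. They have level $1$ or $2$, and each lies on a triangle with $v$ and a vertex of level $0$, as required.

Suppose now that level $0$ is empty, and apply Lemma~\ref{lem:structure} to $uv$. Note that $\ell\le m$. In case (b) we would have $W=\{v,c,c',u\}$, as $c$ and $c'$ can be inserted into any $(v,u)$-path avoiding them. Then the nonempty set $O_0$ would have level $0$. So (a) holds, and $c=x_j$ meets every $(v,u)$-path of $T[W]$. Lemma~\ref{lem:lanes} gives $k-1$ lanes. The first vertex $z$ of each has $1\le\lambda(z)\le j-1$, so $vcz$ is a triangle, as required.
\end{proof}

We turn to upper bounds. The first example below is standard; compare \cite{Havet,Yeo}.

\begin{proposition}\label{prop:examples}
We have $h_k(n)\le3k$ for $n\ge3k$, and $p_k(n)\le(k+1)n+O(k^2)$ for $n\ge4k+2$.
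\end{proposition}

\begin{proof}
Take transitive tournaments $X,Y,Z$ of orders $k,k,n-2k$ with $X\dom Y\dom Z\dom X$. The result is $k$-strong. Only arcs between the classes are triangular, and a Hamilton cycle uses at most $k$ arcs between any two classes. This proves the first bound.

For the second, start with the vertices $1,\ldots,n$ and, for $i<j$, let $j\to i$ if $j-i=k$ and $i\to j$ otherwise. Let $X$ and $Y$ be the sets of the first and the last $2k+1$ vertices. Reorient each of them as a $k$-strong tournament, for instance the one on $\mathbb Z_{2k+1}$ in which $i$ dominates $i+1,\ldots,i+k$. Delete fewer than $k$ vertices. What remains of $X$ and of $Y$ is strong, every vertex outside $X$ has an inneighbour in $X$, and every vertex outside $Y$ has an outneighbour in $Y$. Some residue class modulo $k$ is untouched and gives a path from $Y$ to $X$. So the tournament is $k$-strong.

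Every backward arc joins vertices at distance at most $2k$. Hence the triangles meeting $X\cup Y$ use $O(k^2)$ arcs altogether. Any other triangle has one or two backward arcs, each joining vertices at distance $k$. Its arcs therefore join vertices at distance at most $k$ or exactly $2k$, and there are at most $(k+1)n$ such arcs.
\end{proof}

Corollary~\ref{cor:functions} follows from Theorems~\ref{thm:large} and \ref{thm:count} and Proposition~\ref{prop:examples}. For all $n\ge2k+1$ we now have
\[
2k+1\le h_k(n)\le\min\{n,3k\},
\]
and the upper bound is the true value both at $n=2k+1$ and for $n\ge n_0(k)$. We do not know whether it is the true value for every $n$; the threshold $n_0(k)$ given by our proof is very large. It also remains to determine the asymptotic behaviour of $p_k(n)/n$, whose limit points lie between $k-1$ and $k+1$ for $k\ge3$.

\begin{thebibliography}{99}
\small\setlength{\itemsep}{0pt}

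\bibitem{Alspach}
B. Alspach, \emph{Cycles of each length in regular tournaments}, Canad. Math. Bull. \textbf{10} (1967), 283--286.

\bibitem{BJG}
J. Bang-Jensen and G. Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{Camion}
P. Camion, \emph{Chemins et circuits hamiltoniens des graphes complets}, C. R. Acad. Sci. Paris \textbf{249} (1959), 2151--2152.

\bibitem{Havet}
F. Havet, \emph{Pancyclic arcs and connectivity in tournaments}, J. Graph Theory \textbf{47} (2004), 87--110.

\bibitem{Moon}
J. W. Moon, \emph{On $k$-cyclic and pancyclic arcs in strong tournaments}, J. Combin. Inform. System Sci. \textbf{19} (1994), 207--214.

\bibitem{Thomassen}
C. Thomassen, \emph{Hamiltonian-connected tournaments}, J. Combin. Theory Ser. B \textbf{28} (1980), 142--163.

\bibitem{Yeo}
A. Yeo, \emph{The number of pancyclic arcs in a $k$-strong tournament}, J. Graph Theory \textbf{50} (2005), 212--219.

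\end{thebibliography}
\end{document}
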